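# The empirical likelihood test for stochastic ordering with arbitrary numbers and sizes of samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the null distribution of the integrated empirical likelihood statistic for stochastic ordering among $k$ distributions, with no restriction on $k$ or on the sample sizes. The Brownian bridge representation of El Barmi and McKeague, obtained for fixed $k$ and fixed sampling proportions, is shown to approximate the null distribution function uniformly with error $O((mD)^{-\kappa})$ for every $\kappa<1/2$. Here $m$ is the smaller of the first and last sample sizes, $D$ is an explicit effective number of samples, and the constant depends only on $\kappa$. The exponent cannot exceed $1/2$, and the error tends to zero if and only if $mD\to\infty$. For $k\to\infty$ samples of equal size, even of size one, the statistic is asymptotically normal with mean and variance of order $\log k$.

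## 1. Introduction

Many studies compare populations that come in a natural order, such as dose groups, age classes or historical periods. A nonparametric way to express a trend across them is stochastic ordering: the cdfs satisfy $F_1\succ\cdots\succ F_k$ if $F_1\le\cdots\le F_k$ pointwise and they are not all equal. When the populations are indexed by a finely recorded covariate, $k$ is large and many of the samples are small.

Our aim is to determine when, and how accurately, the empirical likelihood (EL) test of El Barmi and McKeague [8] can be calibrated by its Gaussian limit. Their statistic $T_n$ integrates a local EL ratio, following Einmahl and McKeague [7]. Their main result (Theorem 2 of [8]) gives its limiting null distribution when $k$ and the sampling proportions are fixed. It provides no rate of convergence.

Later EL work has treated right censoring (Chang and McKeague [3]) and uniform stochastic ordering (El Barmi and McKeague [9]), again for a fixed number of samples. Results in growing dimension concern a single isotonic projection. Groeneboom and Pyke [11] proved central limit theorems with logarithmic centering for statistics based on convex minorants of empirical cdfs. Cao and Bickel [1] obtained one for the isotonic regression of a vector of ranks. For a Gaussian vector, Goldstein, Nourdin and Peccati [10] and Han, Sen and Shen [12] gave normal approximations for squared projections onto cones and for the associated likelihood ratio statistics. These results do not cover $T_n$, which combines $n-1$ dependent binomial likelihood ratios, including ones with success probability near 0 or 1.

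The contribution here is a finite-sample error bound for $T_n$ that holds for all designs, together with a necessary and sufficient condition for the Gaussian calibration to be valid. To our knowledge the rate is new even for $k=2$. The proof combines a Gaussian coupling whose error does not depend on $k$ with an anti-concentration inequality that improves as the effective number of samples grows.

The results are stated in Section 2 and illustrated in Section 3. Section 4 discusses their limitations, and Section 5 contains the proofs.

## 2. Null distribution of the empirical likelihood statistic

### 2.1. Approximation by Brownian bridges

Consider independent samples of sizes $n_1,\dots,n_k\ge1$ from $F_1,\dots,F_k$, where $k\ge2$. We call $(n_1,\dots,n_k)$ the *design*, and put $n=\sum n_j$ and $w_j=n_j/n$. Throughout we assume the null hypothesis $H_0\colon F_1=\cdots=F_k=F$, with $F$ continuous.

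Let $\hat F_j$ and $\hat F$ be the empirical cdfs of the $j$th sample and of the pooled sample. Let $E_{\mathbf w}(\cdot|\mathcal I)$ be the weighted least squares projection onto $\mathcal I=\{z_1\le\cdots\le z_k\}$, and let $(\tilde F_j(x))_j$ be the projection of $(\hat F_j(x))_j$. On each level set of this projection, the weighted mean of the $\hat F_j(x)$ equals the fitted value. The statistic of [8] can therefore be written as
$$
T_n=2\int\sum_{j=1}^k n_jK\big(\tilde F_j(x),\hat F(x)\big)\,d\hat F(x),\qquad K(s,t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t}.
$$
For fixed $k$ and $\mathbf w$, it is shown in [8] that $T_n$ converges in distribution to
$$
G=\sum_{j=1}^k w_j\int_0^1\frac{\big(E_{\mathbf w}[\mathbf B(t)|\mathcal I]_j-\overline B(t)\big)^2}{t(1-t)}\,dt ,
$$
where $B_1,\dots,B_k$ are independent standard Brownian bridges, $\mathbf B=(B_j/\sqrt{w_j})_j$ and $\overline B=\sum\sqrt{w_j}B_j$. For an arbitrary design we define $G$ by the same formula, and study
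$$
\Delta=\sup_x|P(T_n\le x)-P(G\le x)|.
$$
The test that uses the upper $\alpha$-quantile of $G$ has size within $\Delta$ of $\alpha$.

Two features of the design govern $\Delta$. Let $J=\{n_1,\,n_1+n_2,\,\dots,\,n-n_k\}$ be the set of cut points between the samples, and let $u_j=\log\{j/(n-j)\}$ for $j\in J$. Define
$$
m=\min(n_1,n_k),\qquad D=\#\{\lfloor u_j\rfloor: j\in J\}.
$$
Thus $D$ counts the unit intervals of the logit scale that contain a cut point. We have $1\le D\le k-1$, and $D$ is of order $\log k$ when the sample sizes are equal.

Below, $c$ and $C$ are positive constants that do not depend on the design or on $F$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

**Theorem 1.** *The following hold for every design.*

(i) *$T_n$ and $G$ can be constructed on one probability space so that, for all $p\ge1$,*
$$\|T_n-G\|_p\le C_p\,\frac{\log^2(2m)}{\sqrt m}.$$

(ii) *For every $0<\kappa<1/2$,*
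$$\Delta\le C_\kappa\,(mD)^{-\kappa}.$$

**Remark 1.** For fixed $k$ and $\mathbf w$, $m$ is proportional to $n$, so we recover Theorem 2 of [8] with the rate $O(n^{-\kappa})$. In general, the interior samples need not grow at all.

The next result shows that $mD$ is the right measure of sample size.

**Theorem 2.** (i) *Along any sequence of designs, $\Delta\to0$ if and only if $mD\to\infty$.*

(ii) *If $n_1=\cdots=n_k=1$, then $\Delta\ge c\,(mD)^{-1/2}$ for all large $k$. Hence Theorem 1(ii) is false for every $\kappa>1/2$.*

### 2.2. Many samples

When $D$ is large, the distribution of $G$ simplifies. Put $\mu=EG$ and $\sigma^2=\operatorname{Var}G$, and let $\Phi$ be the standard normal cdf.

For the balanced case we need one constant. Let $W$ and $W_r$ be standard Brownian motions with correlation $r$. Let $\chi(r)$ be the expected product of the slopes at time 1 of their least concave majorants on $[0,\infty)$. Set
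$$
\sigma_*^2=8\int_0^1\!\!\int_0^1\!\!\int_0^{\varrho(s,t)}\chi(r)\,dr\,ds\,dt,\qquad \varrho(s,t)=\frac{s\wedge t-st}{\sqrt{s(1-s)t(1-t)}}.
$$

**Theorem 3.** (i) *For every design, $\mu$ and $\sigma^2$ lie between $cD$ and $CD$, and for $0<\kappa<1/2$,*
$$\sup_x|P(T_n\le\mu+\sigma x)-\Phi(x)|\le C_\kappa D^{-\kappa}.$$
*Moreover, $(T_n-\mu)/\sigma\stackrel d\to N(0,1)$ if and only if $D\to\infty$.*

(ii) *If $n_1=\cdots=n_k\ge1$ and $k\to\infty$, then $0<\sigma_*^2<\infty$ and*
$$\frac{T_n-\log k}{\sqrt{\log k}}\stackrel d\to N(0,\sigma_*^2).$$

**Remark 2.** In (ii) the common sample size may vary with $k$ in any way, and it has no effect on the limit.

## 3. Examples

### 3.1. Unbalanced designs

For two samples $D=1$, so the Gaussian calibration is valid exactly when $\min(n_1,n_2)\to\infty$. If instead $n_1=1$, direct calculation gives $T_n\stackrel d\to-2\int_0^U\log(1-t)\,dt\le2$, with $U$ uniform on $(0,1)$. The test based on the 1% critical value 3.185 of [8] then has size tending to zero.

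Small samples are harmless in other positions. If $n_1=n_k=n/3$ and each remaining observation forms its own sample, then $\Delta=O(n^{-\kappa})$. A small first sample is also harmless when the cut points occupy many scales. For $n_j=2^{j-1}$ we have $m=1$ and $D\ge(k-1)/2$, so $\Delta=O(k^{-\kappa})$.

### 3.2. A continuous covariate

Given i.i.d. pairs with continuous marginals, sort the responses by the covariate and take $k=n$. Then $T_n$ is a rank statistic for testing independence against a stochastically decreasing trend, and it requires no grouping of the covariate. Theorem 3(ii) gives its limiting null distribution. By Theorems 1 and 2, the error $\Delta$ lies between $c(\log n)^{-1/2}$ and $C_\kappa(\log n)^{-\kappa}$ for large $n$. This decay is slow, so for such designs critical values are better simulated from random permutations.

## 4. Discussion

We have characterized the designs for which the Brownian bridge calibration of $T_n$ is asymptotically valid. The exponent in Theorem 1(ii) is optimal, up to an arbitrarily small loss, for a bound in terms of $mD$. We have not decided the endpoint $\kappa=1/2$. The lower bound comes from designs with $m=1$, so a faster rate in $m$ for fixed $k$ is not excluded. The constants have not been evaluated numerically.

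The proofs use the simple order and the continuity of $F$. Ties can be broken at random, which leaves the null ranks uniformly distributed. Tree orders, umbrella orders and censored data would need further arguments.

## 5. Proofs

List the observations sample by sample. Since $T_n$ depends only on the ranks, we may take them to be i.i.d. uniform variables $U_1,\dots,U_n$. Write $v=v(t)=t(1-t)$, $t_l=l/n$ and $v_l=v(t_l)$. For vectors, $|\cdot|$ is the Euclidean norm, $|\cdot|_\infty$ is the maximum norm, and $\bar y$ is the mean of the coordinates of $y$.

For $j\in J$, let $\eta_j\in\mathbb R^n$ be the unit vector whose $i$th coordinate is a positive multiple of $j/n-I(i\le j)$. Then
$$\langle\eta_j,\eta_{j'}\rangle=e^{-|u_j-u_{j'}|/2}.\tag{1}$$
These vectors generate the cone of nondecreasing vectors that have sum zero and are constant on each sample. Let $\Pi$ be the Euclidean projection onto this cone, and put $q(y)=|\Pi y|^2$. The isotonic regression of $y$, constrained to be constant on each sample, has coordinates $\bar y+(\Pi y)_i$.

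Since $\langle y-\Pi y,\eta_j\rangle\le0$ and the inner products (1) are positive,
$$\langle\Pi y,\eta_j\rangle\ge\langle y,\eta_j\rangle_+ .\tag{2}$$
The function $q$ is convex with gradient $2\Pi$, so
$$|q(y)-q(z)|\le2\max\{|\langle\Pi y,y-z\rangle|,\ |\langle\Pi z,y-z\rangle|\}.\tag{3}$$

Let $y^l\in\{0,1\}^n$ indicate the $l$ smallest observations. Let $Z$ be a vector of $n$ independent standard Brownian bridges. Averaging $Z$ within samples shows that we may write
$$
T_n=\frac1n\sum_{l=1}^{n-1}L(y^l),\quad L(y)=2\sum_{i=1}^nK\big(\bar y+(\Pi y)_i,\bar y\big),\qquad G=\int_0^1\frac{q(Z(t))}{v(t)}\,dt .
$$

Finally, put $r_i=\max\{m,\min(i,n+1-i)\}$. We will use the elementary bounds
$$
\sum_ir_i^{-1}\le C\log\frac{en}m,\qquad \sum_ir_i^{-\alpha}\le C_\alpha m^{1-\alpha}\ \ (\alpha>1),\qquad\frac1n\sum_{l=1}^{n-1}v_l^{-\alpha}\le C_\alpha\ \ (\alpha<1).\tag{4}
$$

**Lemma 1.** *Let $y$ be $y^l$ (with $t=t_l$), or $y(t)=(I(U_i\le t))_i$, or $Z(t)$. For $p\ge2$,*
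$$\|(\Pi y)_i\|_p\le C_p\{(r_iv)^{1/2}+(r_iv)^{1/p}\}/r_i .$$

*Proof.* Let $\{a,\dots,b\}$ be the level set of the isotonic fit that contains $i$. The fitted value at $i$ is at most the mean of $y_a,\dots,y_n$ and at least the mean of $y_1,\dots,y_b$. Both means involve at least $r_i$ coordinates. Hence $|(\Pi y)_i|$ is at most twice the largest deviation from $Ey_1$ of the mean of the first $r$ or the last $r$ coordinates, over $r\ge r_i$.

By exchangeability, both sequences of means are reverse martingales. Doob's inequality thus reduces the claim to
$$\Big\|\sum_{h\le r}(y_h-Ey_1)\Big\|_p\le C_p\{(rv)^{1/2}+(rv)^{1/p}\}.$$
This is clear for $Z(t)$, and it is Rosenthal's inequality for $y(t)$. It follows for $y^l$ because a convex function of a sum has no larger mean under sampling without replacement than with replacement [13, Theorem 4]. ∎

The next lemma conditions on all but one Gaussian direction, as in the stratification method of [5]. The direction is chosen to act on all $D$ scales at once.

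**Lemma 2.** *For $0<\rho<1$, $\varepsilon>0$ and all $x$,*
$$P(x\le G\le x+\varepsilon)\le C_\rho(\varepsilon/\sqrt D)^\rho .$$

*Proof.* Choose $\gamma\in(\rho,1)$ and $\beta\in(0,1/2)$ with $\gamma(1+2\beta)<1$. The function $\psi=v^{1/2+\beta}$ vanishes at 0 and 1, and $\lambda^2=\int\psi'^2$ is finite. So $\psi$ lies in the Cameron–Martin space of a standard bridge $B$.

We first show that $Y=\int_0^1B_+\psi/v\,dt$ satisfies $EY^{-\gamma}<\infty$. Let $\tau$ be the Lebesgue measure of $\{t:B(t)>\psi(t)\}$. The set $\{v\le\tau/8\}$ has measure at most $\tau/2$, so
$$Y\ge\int_{\{B>\psi\}}v^{2\beta}\,dt\ge(\tau/2)(\tau/8)^{2\beta}.$$
By Lévy's theorem, the time that $B$ spends above zero is uniform on $(0,1)$. The law of $B-\psi$ has a density with respect to that of $B$, and this density has moments of all orders. Hölder's inequality gives $E\tau^{-\alpha}<\infty$ for all $\alpha<1$, and so $EY^{-\gamma}<\infty$.

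Let $J_0\subset J$ contain one cut point for each value of $\lfloor u_j\rfloor$, and put $\zeta=\sum_{j\in J_0}\eta_j$. By (1), $|\zeta|^2\le CD$. The function $g=\psi\zeta/(\lambda|\zeta|)$ is a unit vector in the Cameron–Martin space of $Z$. Thus $Z=Z^\circ+\xi g$, where $\xi\sim N(0,1)$ is independent of $Z^\circ$.

Given $Z^\circ$, we have $G=\varphi(\xi)$ with $\varphi(a)=\int q(Z^\circ+ag)/v\,dt$. The function $\varphi$ is convex and differentiable. By (2) it is nondecreasing, and
$$
\varphi'(\xi)=2\int_0^1\frac{\langle\Pi Z,g\rangle}v\,dt\ \ge\ c_\beta\sqrt D\cdot\frac1D\sum_{j\in J_0}\int_0^1\langle Z,\eta_j\rangle_+\frac\psi v\,dt .
$$
Each integral on the right has the law of $Y$. By convexity of $x\mapsto x^{-\gamma}$, the variable $Q=E[\varphi'(\xi)^{-\gamma}\mid Z^\circ]$ satisfies $EQ\le C_\rho D^{-\gamma/2}$.

Since $\varphi'$ is nondecreasing, $\Phi(a)\le Q\,\varphi'(a)^\gamma$ for all $a$. Since $\rho/\gamma<1$, Mills' ratio gives $\Phi'(a)\le C_\rho\Phi(a)^{\rho/\gamma}e^{-c_\rho a^2}$. The interval $A=\{a:x\le\varphi(a)\le x+\varepsilon\}$ satisfies $\int_A\varphi'\le\varepsilon$. By Hölder's inequality,
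$$
P(\xi\in A\mid Z^\circ)\le C_\rho Q^{\rho/\gamma}\int_A\varphi'(a)^\rho e^{-c_\rho a^2}\,da\le C_\rho Q^{\rho/\gamma}\varepsilon^\rho .
$$
Take expectations and use $EQ^{\rho/\gamma}\le(EQ)^{\rho/\gamma}$. ∎

The normal approximation below follows the use of second-order Poincaré inequalities for cone projections in [10, 12].

**Lemma 3.** *Both $\mu$ and $\sigma^2$ lie between $cD$ and $CD$, and*
$$\sup_x|P(G\le\mu+\sigma x)-\Phi(x)|\le CD^{-1/2}.$$

*Proof.* Split $J$ into $D$ classes $A$ according to $\lfloor u_j\rfloor$. Write $\Pi z=\sum a_j\eta_j$ with $a_j\ge0$, and put $b_A=\sum_{j\in A}a_j$. By (1),
$$e^{-1/2}\sum_Ab_A^2\le q(z)=\langle z,\Pi z\rangle\le\sum_Ab_A\max_{j\in A}|\langle z,\eta_j\rangle| .$$
The Cauchy–Schwarz inequality then gives $q(z)\le e^{1/2}\sum_A\max_{j\in A}\langle z,\eta_j\rangle^2$. For $z=Z(t)/\sqrt v$, (1) shows that the $\langle z,\eta_j\rangle$ are the values at the $u_j$ of a stationary Ornstein–Uhlenbeck process. Its supremum over a unit interval is square integrable, so $\mu\le CD$.

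Chebyshev's inequality and Lemma 2 give $3/4\le C(\sigma/\sqrt D)^{1/2}$. Hence $\sigma^2\ge cD$.

Let $G_N$ be the average of $q(Z(t))/v(t)$ over $t=1/(N+1),\dots,N/(N+1)$. Then $EG_N=\mu$ and $G_N\to G$ in $L^2$. We can write $G_N=f(\xi)=|\Pi_NM\xi|^2$, where $\xi$ is a standard normal vector and $\Pi_N$ is the projection onto a product of $N$ cones. The matrix $M$ has operator norm at most 1, because an $N\times N$ correlation matrix has norm at most $N$. Therefore $\nabla f$ is 2-Lipschitz and $|\nabla f|^2\le4f$.

The Gaussian Poincaré inequality gives $\operatorname{Var}G_N\le4\mu$. Thus $\sigma^2\le4\mu$, which completes the bounds on $\mu$ and $\sigma^2$.

Chatterjee [4, Theorem 2.2] proved the following. If $f$ is $C^2$ and $Ef(\xi)^4<\infty$, the total variation distance between $f(\xi)$ and the normal law with the same mean and variance is at most
$$2\sqrt5\,(E|\nabla f|^4)^{1/4}(E\|\nabla^2f\|_{\rm op}^4)^{1/4}/\operatorname{Var}f(\xi).$$
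Apply this to mollifications of our $f$, whose Hessians have norm at most 2. In the limit we get the bound $8\sqrt5(\mu^2+4\mu)^{1/4}/\operatorname{Var}G_N$. Now let $N\to\infty$. ∎

**Proof of Theorem 1.** We may assume $p\ge3$. We pass from $T_n$ to $G$ through
$$T'=\frac1n\sum_{l=1}^{n-1}\frac{q(y^l)}{v_l}\qquad\text{and}\qquad T''=\int_0^1\frac{q(y(t))}{v(t)}\,dt .$$

*Step 1: quadratic approximation.* For $x\ge-1$, let
$$h(x)=2\{(1+x)\log(1+x)-x\}=2x^2\int_0^1\frac{1-s}{1+sx}\,ds .$$
Since $1+sx\ge1-s$, we have $|h(x)-x^2|\le\min(x^2,|x|^3)$. Also $2K(t+z,t)=th(z/t)+(1-t)h(-z/(1-t))$. Hence
$$|2K(t+z,t)-z^2/v|\le\min(z^2/v,\ |z|^3/v^2).\tag{5}$$

Take $z=(\Pi y^l)_i$ and $s=r_iv_l$. Apply Lemma 1 to the cubic bound when $s\ge1$ and to the quadratic bound when $s<1$. The $L^p$ norm of (5) is then at most $C_p(s^{-1/2}+s^{1/p-1})/r_i$. By (4), its average over $l$ is at most $C_pr_i^{-3/2}$. Summing over $i$ gives
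$$\|T_n-T'\|_p\le C_pm^{-1/2}.\tag{6}$$

*Step 2: changing the integrating measure.* We have $y(t)=y^l$ on $[U_{(l)},U_{(l+1)})$, and $q(y(t))=0$ outside $[U_{(1)},U_{(n)})$. Moreover,
$$
\int_{U_{(l)}}^{U_{(l+1)}}\frac{dt}{v}=\log\frac{U_{(l+1)}}{U_{(l)}}+\log\frac{1-U_{(l)}}{1-U_{(l+1)}}=\frac{\omega_l}l+\frac{\omega_l'}{n-l}.
$$
By Rényi's representation, each of the sequences $(\omega_l)$ and $(\omega'_l)$ is i.i.d. standard exponential. Both are independent of the ranks. Since $1/l+1/(n-l)=1/(nv_l)$,
$$T''-T'=\sum_lq(y^l)\frac{\omega_l-1}l+\sum_lq(y^l)\frac{\omega'_l-1}{n-l}.$$

Lemma 1 and (4) give $\|q(y^l)\|_p/v_l\le C_p\{\log(en/m)+(mv_l)^{1/p-1}\}$. Apply the Marcinkiewicz–Zygmund inequality to each sum, conditionally on the ranks, and then Minkowski's inequality. Using $v_l\ge\min(l,n-l)/(2n)$ and $2-2/p>1$, we obtain
$$
\|T''-T'\|_p^2\le\frac{C_p}{n^2}\sum_l\frac{\|q(y^l)\|_p^2}{v_l^2}\le C_p\Big\{\frac{\log^2(en/m)}n+\frac{(n/m)^{2-2/p}}{n^2}\Big\}\le\frac{C_p}m .
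$$

*Step 3: coupling.* We use the theorem of Komlós, Major and Tusnády [14] on the Kiefer process; see [2] for a full proof. It states that $N\ge2$ i.i.d. uniform variables can be coupled with $N$ independent standard bridges so that
$$\Gamma=\max_{j\le N}\sup_t\Big|\sum_{i\le j}\{I(U_i\le t)-t-Z_i(t)\}\Big|$$
satisfies $P\{\Gamma>(x+C\log N)\log N\}\le Ce^{-cx}$ for all $x>0$. Hence $\|\Gamma\|_{2p}\le C_p\log^2(2N)$, and this bound is trivial for $N=1$.

For $a=0,1,\dots$, the set $\{i:2^am\le r_i<2^{a+1}m\}$ consists of at most two intervals, each of length at most $2^{a+2}m$. Carry out the coupling independently on each such interval $A$, and call the error $\Gamma_A$. Put $e_i=y_i(t)-t-Z_i(t)$. For a nondecreasing vector $\theta$, summation by parts gives
$$\Big|\sum_{i\in A}\theta_ie_i\Big|\le2\Gamma_A\big(|\theta_{\min A}|+|\theta_{\max A}|\big).$$

Subtracting $t$ from every coordinate of $y(t)$ does not change $\Pi y(t)$. So (3), the Cauchy–Schwarz inequality and Lemma 1 yield
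$$
\frac{\|q(y(t))-q(Z(t))\|_p}{v}\le C_p\sum_{a\ge0}\log^2(2^{a+3}m)\big\{(2^amv)^{-1/2}+(2^amv)^{1/(2p)-1}\big\}.
$$
Both powers of $v$ are integrable. Integrating over $t$ and summing over $a$ gives $\|T''-G\|_p\le C_p\log^2(2m)/\sqrt m$. This proves (i).

For (ii), choose $\delta>0$ and $\rho<1$ with $\rho(1/2-\delta)\ge\kappa$, and put $\varepsilon=m^{-1/2}(mD)^\delta$. By (i), Markov's inequality and Lemma 2,
$$
\Delta\le P(|T_n-G|>\varepsilon)+\sup_xP(x\le G\le x+\varepsilon)\le C_{p,\delta}(mD)^{-p\delta/2}+C_\rho(mD)^{-\kappa}.
$$
Taking $p\ge1/\delta$ completes the proof. ∎

**Proof of Theorem 2(i).** Sufficiency follows from Theorem 1. For necessity, suppose that $\Delta\to0$ along a sequence on which $m$ and $D$ are bounded. Then $n\to\infty$, because $T_n$ is discrete, $G$ has no atoms, and only finitely many designs have a given $n$.

Pass to a subsequence on which, for each fixed $i$, each of the statements $i\in J$ and $n-i\in J$ is eventually true or eventually false. Only finitely many are eventually true, since $D$ is bounded. At least one is, since $m$ is bounded. Thus $J$ is a disjoint union $J_1\cup J_2$, where:

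- $J_1$ is nonempty and lies within a fixed distance $a$ of $\{0,n\}$;
- $m_2=\min_{j\in J_2}\min(j,n-j)\to\infty$.

Subscripts 1 and 2 will refer to the designs with cut sets $J_1$ and $J_2$, and we write $T^{(1)},G^{(1)},T^{(2)},G^{(2)}$ for their statistics. If $J_2$ is empty, its terms are zero. Put $A=\{1,\dots,a\}\cup\{n-a+1,\dots,n\}$. Constants in this proof may depend on $a$. For $y=y^l$ or $Z(t)$, Lemma 1 gives
$$E|\Pi_2y|_\infty^2\le Cv/m_2.\tag{7}$$

*Step 1: additivity.* Let $\theta=\Pi y$ and $S_j=\sum_{i>j}(y_i-\bar y)$. For $j\in J$ we have $\sum_{i>j}\theta_i\ge S_j$, with equality where $\theta$ jumps. Therefore, for $b>0$,
$$
M^+(b):=\sum_i(\theta_i-b)_+=\max_{j\in J}\{S_j-b(n-j)\}_+,\qquad M^-(b):=\sum_i(-\theta_i-b)_+=\max_{j\in J}\{S_j-bj\}_+ .
$$
In particular, $M^\pm=\max(M_1^\pm,M_2^\pm)$.

Let $f$ be smooth and convex with $f(0)=f'(0)=0$. Taylor's formula gives a mixture representation of the kind used in [6]:
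$$\Lambda:=\sum_if(\theta_i)=\sum_\pm\int_0^\infty f''(\pm b)M^\pm(b)\,db .$$
Now $M_1^\pm\le\max_{j\in J_1}|S_j|$, and $M_2^\pm(b)=0$ for $b\ge b_0:=|\Pi_2y|_\infty$. Hence
$$
0\le\Lambda_1+\Lambda_2-\Lambda\le\min\Big\{\Lambda_1,\ \max_{j\in J_1}|S_j|\int_{-b_0}^{b_0}f''\Big\}.\tag{8}
$$

First take $f(z)=z^2/v$ and $y=Z(t)$. Here $ES_j^2\le av$ for $j\in J_1$, so by (7) the mean of (8) is at most $Cm_2^{-1/2}$. Thus $G=G^{(1)}+G^{(2)}+o_p(1)$.

Next take $f(z)=2K(t_l+z,t_l)$ and $y=y^l$. Here $|S_j|\le a$ for $j\in J_1$. By (7), the difference in (8) tends to zero in probability, uniformly for $t_l$ in compact subsets of $(0,1)$.

To dominate it, note that $\Lambda_1=L_1(y^l)$ is at most the unrestricted binomial likelihood ratio statistic in which each index in $A$ has its own parameter and the other indices share one. By (5) and $nv_l\ge1/2$,
$$L_1(y^l)\le4a\log(1/v_l)+\frac{8a^2}{(n-2a)v_l}\le C\log(1/v_l).$$
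This bound is integrable in $t$. It follows that $T_n=T^{(1)}+T^{(2)}+o_p(1)$, and also that $T^{(1)}\le C$.

*Step 2: asymptotic independence.* The variable $T^{(1)}$ is a function of the ranks of the observations in $A$. Draw these ranks afresh, keeping the relative order of the other observations. The new rank vector is uniformly distributed and independent of $T^{(1)}$. Each $y^l$ changes in at most $4a$ coordinates, so by (3) and (7) the mean absolute change in $q_2(y^l)$ is at most $C(v_l/m_2)^{1/2}$. Together with (4) and (6), this shows that $T^{(2)}$ changes by $o_p(1)$.

Similarly, $G^{(1)}$ is a function of the orthogonal projection of $Z$ onto the span of $\{\eta_j:j\in J_1\}$. Replace this projection by an independent copy. A vector $z$ in the span has sum zero and is constant off $A$, so $\sum|z_i|\le2\sqrt{2a}\,|z|$. By (3) and (7), the mean absolute change in $G^{(2)}$ is at most $Cm_2^{-1/2}$.

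*Step 3: contradiction.* All the variables are tight, by Lemma 3 and Theorem 1(i). Along a further subsequence, $T^{(1)}\stackrel d\to V_1$ and $G^{(1)}\stackrel d\to V_1'$. By Theorem 1(i), we may also assume that $T^{(2)}$ and $G^{(2)}$ have a common limit $V_2$.

Since $\Delta\to0$, Steps 1 and 2 give $V_1+V_2\stackrel d=V_1'+V_2$, with independent nonnegative summands on each side. Cancelling the Laplace transform of $V_2$ gives $V_1\stackrel d=V_1'$. But $V_1$ is bounded, whereas (2) shows that $V_1'$ stochastically dominates the unbounded variable $\int B_+^2/v\,dt$. ∎

**Proof of Theorem 2(ii).** Here $k=n$ and $m=1$. Soloff, Guntuboyina and Pitman [15] proved that, for an exchangeable vector, the $i$th coordinate of the isotonic regression has the law of the $i$th smallest running mean. Writing $\bar y_r$ for the mean of the first $r$ coordinates, we get
$$E\sum_if((\Pi y)_i)=\sum_{r=1}^nEf(\bar y_r-\bar y).$$
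For a standard normal vector and $f(z)=z^2$, this gives
$$\mu=\sum_{r=1}^n\frac1r-1.\tag{9}$$

Let $H(t)=-t\log t-(1-t)\log(1-t)$ and $h_r=(r+1)^{-1}\sum_{j=0}^rH(j/r)$. For $y=y^l$ we have $EK(\bar y_r,t_l)=H(t_l)-EH(\bar y_r)$. If $l$ is uniform on $\{0,\dots,n\}$, then $r\bar y_r$ is uniform on $\{0,\dots,r\}$. With $e_r=r(1-2h_r)$, it follows that
$$ET_n=\frac{2(n+1)}n\sum_{r=1}^n(h_n-h_r)=\frac{n+1}n\Big(\sum_{r=1}^n\frac{e_r}r-e_n\Big).$$

Let $\varepsilon_r$ be the amount by which the trapezoidal rule with $r$ equal cells underestimates $\int_0^1(-t\log t)\,dt=1/4$. Then
$$e_r=1+\frac{4r^2\varepsilon_r-1}{r+1}.$$
The first cell contributes exactly $1/(4r^2)$ to $\varepsilon_r$. For $j\ge1$, the cell $[j/r,(j+1)/r]$ contributes a positive amount of at most $1/(12jr^2)$. Thus $e_1=1$, $e_r>1$ for $r\ge2$, and $e_n\to1$. Comparing with (9), there is $c_0>0$ such that $ET_n-EG\ge c_0$ for all large $n$.

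Let $\phi(x)$ be $x-\mu$ truncated to $[-R\sqrt D,R\sqrt D]$. Then $|E\phi(T_n)-E\phi(G)|\le2R\sqrt D\,\Delta$. Under the coupling of Theorem 1,
$$|T_n-G-\phi(T_n)+\phi(G)|\le|T_n-G|\;I\big(\max\{|T_n-\mu|,|G-\mu|\}>R\sqrt D\big).$$
We have $\|T_n-G\|_2\le C$ and $\sigma^2\le CD$. By the Cauchy–Schwarz and Chebyshev inequalities, the right side has mean at most $C/R$. Hence $c_0\le2R\sqrt D\,\Delta+C/R$, and we take $R=2C/c_0$. Since $D\to\infty$ with $k$, no exponent $\kappa>1/2$ is possible. ∎

**Proof of Theorem 3.** The bounds in (i) follow from Lemma 3 and Theorem 1(ii). They give asymptotic normality when $D\to\infty$. Conversely, $T_n\ge0$ implies $(T_n-\mu)/\sigma\ge-C\sqrt D$, which rules out a normal limit along any subsequence with bounded $D$.

For (ii), the law of $G$ depends only on $\mathbf w$, so we may compute $\mu$ and $\sigma^2$ with $n=k$. By (9), $\mu=\log k+O(1)$. Since $D$ is of order $\log k$, so is $\sigma^2$. It remains to show that $\sigma^2/\log k\to\sigma_*^2$.

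Let $\xi$ and $\xi^r$ be standard normal vectors with cross-covariance $r$ times the identity. Gaussian integration by parts gives $\frac d{dr}E\,q(\xi)q(\xi^r)=4E\langle\Pi\xi,\Pi\xi^r\rangle$. Therefore
$$
\sigma^2=4\int_0^1\!\!\int_0^1\!\!\int_0^{\varrho(s,t)}\sum_{i=1}^kE\big[(\Pi\xi)_i(\Pi\xi^r)_i\big]\,dr\,ds\,dt.\tag{10}
$$

By Brownian scaling, $-\sqrt i\,(\Pi\xi)_i$ has the law of the left slope at 1 of the least concave majorant of $W$ on the grid $\{0,1/i,\dots,k/i\}$, minus $W(k/i)/(k/i)$. The same holds jointly for $\xi^r$ and $W_r$.

Let $i\to\infty$ and $k/i\to\infty$. Every chord of $W$ is a limit of grid chords, so these majorants converge pointwise on $(0,\infty)$ to the majorant on $[0,\infty)$. The latter is almost surely finite and, by scaling, almost surely differentiable at 1. The slopes therefore converge almost surely, and Lemma 1 supplies uniform integrability. Hence
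$$i\,E[(\Pi\xi)_i(\Pi\xi^r)_i]\to\chi(r).$$

By Lemma 1, the left side is bounded uniformly in $r$ and in $i\le(k+1)/2$. By the symmetry $i\mapsto k+1-i$, the sum in (10) divided by $\log k$ converges boundedly to $2\chi(r)$. Dominated convergence completes the proof. ∎
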